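# Optimal quantum circuits for state overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap $\mathrm{Tr}(\rho\sigma)$ of two $n$-qubit states can be computed with one ancilla and one measured qubit. For these resources, Cincio, Subaşı, Sornborger and Coles found by machine learning a circuit with $4n$ CNOT gates in $3n+1$ layers. Here we give a circuit with the same resources that has $(4+o(1))n$ CNOT gates in only $(2+o(1))\log_2 n$ layers, and we prove that both leading constants are optimal. In particular, every exact algorithm that measures one qubit needs at least $4n$ two-qubit gates, for every $n$, even with arbitrary two-qubit unitaries and unlimited ancillas. We also determine the value of extra resources. With $m$ ancillas and $k$ measured qubits, $1\le m,k\le n/2$, the minimal depth is $\log_2(n^2/mk)+O(1)$. With $2j+1$ measured qubits, $j\le n-2$, the minimal number of two-qubit gates is exactly $4n-3j$.

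## I. Introduction

On a quantum computer without error correction, each entangling gate adds error and each layer of gates uses up coherence time. It is therefore useful to know the smallest gate count and depth of common subroutines. One such subroutine computes the overlap $\mathrm{Tr}(\rho\sigma)$ of two $n$-qubit states. It is used to compare states and to measure purity and Rényi entanglement, and its textbook form is the Swap Test [1].

Cincio, Subaşı, Sornborger and Coles [2] searched numerically for shorter circuits and found two. Their Ancilla-Based Algorithm (ABA) uses the resources of the Swap Test, namely one ancilla and one measured qubit. It has $4n$ CNOTs and $6n+2$ gates in total, and its depth is linear in $n$. Their Bell-Basis Algorithm (BBA), found earlier in Ref. [3], has $n$ CNOTs in one layer but measures all $2n$ qubits. The evidence that these circuits are minimal came from heuristic optimization at $n=1$ and $n=2$.

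Logarithmic depth with one measured qubit is known to be possible by fanning out the control of the Swap Test. Rosgen [4] uses $O(n)$ ancillas for this. Low, Kliuchnikov and Schaeffer [5] give a controlled swap without extra ancillas, using $14n$ $T$ gates and four fan-out stages, each of depth about $2\log_2 n$. Related constructions assume a native fan-out gate [6] or minimize the non-Clifford depth [7]. These works do not determine the optimal two-qubit depth, or whether it is compatible with the low gate count of the ABA.

Exact gate-count lower bounds are known for some prescribed three-qubit unitaries, such as the Toffoli gate [8, 9] and the Margolus gate [10]. The overlap problem prescribes only an expectation value. A lower bound for it must cover every unitary that produces this value, on any number of qubits.

Here we settle both the depth and the two-qubit gate count. Our Parallel Ancilla-Based Algorithm (PABA) has the resources of the ABA and, to leading order, the same gate count, while its depth is exponentially smaller. It frees some data qubits by a constant-depth compression and uses them to accumulate the answer in parallel. We then prove matching lower bounds. To our knowledge these bounds are new, as is a circuit that meets both to leading order.

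Section II fixes the model and introduces the cost function behind the gate-count bound. Section III presents the algorithm and the lower bounds. One technical step is proved in Appendix A. All logarithms are base two unless a base is shown.

## II. Approach

### A. Resources

We use the idealized, fully connected hardware of Ref. [2]. There are $2n$ data qubits in the state $\rho\otimes\sigma$ and $m$ ancillas in the state $|0\rangle$. The $i$th qubits of $\rho$ and $\sigma$ form a *pair*, and each is the *partner* of the other. At the end, $k$ qubits are measured in the computational basis. There are no intermediate measurements.

### B. Algorithm

An algorithm consists of a circuit of one- and two-qubit unitaries, together with a post-processing rule that assigns a value $\gamma_z\in[-1,1]$ to each outcome $z$. This includes the rules $\gamma_z\in\{-1,0,1\}$ of Ref. [2]. It is an *overlap algorithm* if the mean of $\gamma_z$ equals $\mathrm{Tr}(\rho\sigma)$ for all $\rho$ and $\sigma$.

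We write $g$ for the number of two-qubit gates and $D$ for the number of layers of two-qubit gates. Our constructions use only CNOTs and one-qubit gates. Our lower bounds allow arbitrary two-qubit unitaries.

Let $S$ swap the two registers, and let $\mathcal H_\pm$ be its $\pm1$ eigenspaces. Let $V$ be the isometry that appends the ancillas and runs the circuit, and put $O=\sum_z\gamma_z|z\rangle\langle z|$. We have $\mathrm{Tr}(\rho\sigma)=\mathrm{Tr}[S(\rho\otimes\sigma)]$, and product states span all operators. An overlap algorithm is therefore one with $V^\dagger OV=S$. Since $\|O\|\le1$, this implies

$$OV\psi=\pm V\psi\qquad\text{for all }\psi\in\mathcal H_\pm. \tag{1}$$

### C. Cost function

Fix an overlap algorithm. At a given time, call a qubit *live* if it will be measured or will enter another two-qubit gate. Repeatedly delete any gate that leaves none of its qubits live, which does not affect the output. Each remaining two-qubit gate either leaves both of its qubits live or *retires* exactly one.

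Pull $O$ back through the gates that have not yet been applied. This gives a Hermitian operator on the live qubits, with $\pm1$ eigenspaces $\mathcal Y_\pm$. Call a linear map $E$ from the data space to the space of live qubits *admissible* if $E\mathcal H_\pm\subseteq\mathcal Y_\pm$. The definition and the orthogonality of $\mathcal Y_+$ and $\mathcal Y_-$ give three facts.

* **(F1)** If $E$ is admissible and $W$ commutes with $S$, then $EW$ is admissible.
* **(F2)** If $E$ and $E'$ are admissible, then $E^\dagger E'$ commutes with $S$.
* **(F3)** Let $E$ be admissible just before a gate $U$. If $U$ retires no qubit, then $UE$ is admissible after it. If $U$ retires the qubit $d$, then $\langle\phi|_d\,UE$ is admissible after it, for every vector $\phi$.

A *factorization* distributes the data qubits, regarded as inputs, and the live qubits, regarded as outputs, among *blocks*. Block $J$ has input space $\mathcal H_J$ and output space $\mathcal L_J$. Its inputs and outputs need not be the same physical qubits, and either set may be empty. The block carries a list of $\kappa_J$ maps $E_{J,i}:\mathcal H_J\to\mathcal L_J$, where $\kappa_J$ is a power of two. We require that

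1. the maps in each list have trivial common kernel, and
2. every tensor product of one map from each list is admissible.

The first requirement gives

$$\kappa_J\dim\mathcal L_J\ge\dim\mathcal H_J. \tag{2}$$

A block is *tight* if it has at least one input qubit and Eq. (2) is an equality. If there are $\tau$ tight blocks, the *cost* of the factorization is

$$\Phi=\sum_J\log\kappa_J-\tau. \tag{3}$$

Informally, the first term counts discarded information, and $\tau$ counts the groups of data qubits that still have no workspace.

A factorization can be *normalized* without changing its cost. Each operator $\Gamma_J=\sum_iE_{J,i}^\dagger E_{J,i}$ is positive definite, and $\bigotimes_J\Gamma_J$ commutes with $S$ by (F2). By (F1) we may replace every $E_{J,i}$ by $E_{J,i}\Gamma_J^{-1/2}$. Then

$$V_J=\sum_iE_{J,i}\otimes|i\rangle:\ \mathcal H_J\to\mathcal L_J\otimes\mathbb C^{\kappa_J} \tag{4}$$

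is an isometry, and it is unitary if $J$ is tight.

## III. Main Results

### A. Overview

Table I summarizes the results for the resources of the Swap Test. The theorems below also treat other values of $m$ and $k$.

| | Two-qubit gates $g$ | Two-qubit depth $D$ |
|---|---|---|
| ABA [2] | $4n$ | $3n+1$ |
| PABA (Theorem 1) | $(4+o(1))n$ | $(2+o(1))\log n$ |
| Every algorithm (Theorems 2 and 3) | $\ge4n$ | $>2\log n-3$ |

*Table I. Overlap algorithms with one ancilla and one measured qubit.*

### B. Parallel Ancilla-Based Algorithm

The algorithm has an integer parameter $N$, the number of qubits that accumulate the answer in parallel.

**Theorem 1.** *Let $1\le m,k\le N$ and $2(N-m)\le n$. There is an overlap algorithm with $m$ ancillas and $k$ measured qubits whose CNOT count and CNOT depth satisfy*

$$g=4n+6(N-m)+N-k, \tag{5}$$

$$D\le\lceil\log(N/m)\rceil+\lceil\log(N/k)\rceil+3\lceil n/N\rceil+12. \tag{6}$$

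*It has $2n+O(N)$ one-qubit gates. Its depth including these is at most $\log(N^2/mk)+5n/N+O(1)$.*

For $m=k=1$ and $n\ge16$, take $N=\lceil n/\sqrt{\log n}\,\rceil$. This gives the entry in Table I. The total gate count is then $(6+o(1))n$, and the depth remains $(2+o(1))\log n$ when one-qubit gates are counted. As a finite example, $n=1000$ and $N=64$ give 4441 CNOTs in at most 72 layers, whereas the ABA has 4000 CNOTs in 3001 layers.

*Proof.* Write $\Lambda_x(Q)$ for the gate $Q$ on a target $t$, controlled by the bit $x$. If $Q$ has eigenvalues $+1$ and $-1$, this is one CNOT conjugated by a one-qubit gate. Let $H=(X+Z)/\sqrt2$ and $H'=(Y+Z)/\sqrt2$. We use two relative-phase gates in the style of Margolus [10–12]:

$$G_3=\Lambda_y(H)\Lambda_x(Z)\Lambda_y(H),\qquad G_5=\Lambda_{y'}(H')\,G_3\,\Lambda_{y'}(H'). \tag{7}$$

They cost three and five CNOTs, and both act trivially if $x=0$. If $x=1$, then $G_3$ applies $Z$ for $y=0$ and $X$ for $y=1$. Likewise, $G_5$ applies $Z,X,Y,-X$ for $(y,y')=(0,0),(1,0),(0,1),(1,1)$. Thus, up to phases on basis states, $G_3$ adds $xy$ to $t$, and $G_5$ adds $x(y\vee y')$ to $t$.

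The circuit has five steps.

*Step 1: Bell basis.* On each pair, apply a CNOT and then a Hadamard on its control, as in the BBA. Call the control and target bits $x_i$ and $y_i$. The singlet is mapped to $|11\rangle$, so $S$ becomes the diagonal operator $(-1)^f$ with $f=\bigoplus_ix_iy_i$. This takes $n$ CNOTs in one layer.

*Step 2: compression.* Choose $N-m$ disjoint groups of two pairs. In a group with bits $(x,y)$ and $(x',y')$, use $G_3$ twice, with one control negated the first time, to perform

$$x'\leftarrow x'\oplus x(1\oplus y),\qquad\text{then}\qquad x\leftarrow x\oplus x'y'. \tag{8}$$

Let $\tilde x$ be the final value of $x$. In terms of the original bits, $\tilde x$ equals $x$, $x'$ or $x\oplus x'$ when $(y,y')$ is $(1,0)$, $(0,1)$ or $(1,1)$, respectively. Hence

$$xy\oplus x'y'=\tilde x\,(y\vee y'). \tag{9}$$

The qubit that held $x'$ no longer enters $f$, and we call it *free*. This step takes $6(N-m)$ CNOTs in six layers.

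*Step 3: spreading.* We maintain a set of *accumulators* whose bits have parity zero, starting with the $m$ ancillas. An accumulator recruits a free qubit by a CNOT from the free qubit onto the accumulator. The enlarged set again has parity zero, because the unknown value of the new bit is counted twice. The set can double in each layer, so we reach $N$ accumulators with $N-m$ CNOTs in $\lceil\log(N/m)\rceil$ layers.

*Step 4: accumulation.* Add each of the $N-m$ terms of the form (9) to a different accumulator, using $G_5$. Distribute the remaining $n-2(N-m)$ terms $x_iy_i$ evenly among the accumulators and add them using $G_3$. The parity of the accumulators is now $f$. This takes $3n-(N-m)$ CNOTs in at most $5+3\lceil n/N\rceil$ layers.

*Step 5: folding.* Apply a CNOT from one accumulator to another and drop the control from the set. This preserves the parity. After $N-k$ CNOTs in $\lceil\log(N/k)\rceil$ layers, $k$ accumulators remain. Measure them, and output $+1$ for even parity and $-1$ for odd parity.

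Steps 2–5 permute basis states up to phases. They therefore pull the measured observable back to $(-1)^f$, and the algorithm computes the overlap. Summing the costs gives Eqs. (5) and (6).

It remains to count one-qubit gates. The compressed groups contribute $O(N)$ gates and $O(1)$ layers. For the other pairs we use the simplifications that occur in the ABA. Write $H=RXR^\dagger$ with $R$ unitary. Of the four gates $R,R^\dagger$ in $G_3$, the outer ones cancel between consecutive terms on the same accumulator. The Hadamard of Step 1 followed by $\Lambda_x(Z)$ equals a CNOT from $t$ to $x$ followed by a Hadamard on $x$, and that last Hadamard can be omitted. Each such pair thus costs two one-qubit gates and five layers on its accumulator, with $O(1)$ further gates per accumulator. ∎

The use of qubits in unknown states as workspace goes back to Ref. [11] and is central to Ref. [5]. Step 2 obtains such qubits from the input itself, in constant depth and in a form that never has to be restored.

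### C. Minimal depth

The light cone of a single measured qubit gives only $D\ge\log(2n)$. The factor of two in Table I arises because the influence of the ancilla must first spread through the data. The following lemma shows why: without ancillas, $S$ cannot be concentrated on few qubits.

**Lemma 1.** *Let $S$ be the swap on $p\ge1$ pairs, and let $U$ be a unitary on these $2p$ qubits. If $USU^\dagger$ is supported on $\ell$ qubits, then $\ell\ge p+1$.*

*Proof.* Write $USU^\dagger=Q\otimes\mathbb 1$, with $Q$ acting on $\ell$ qubits. Since $S$ is not a scalar, $\ell\ge1$. We have $2^p=\mathrm{Tr}\,S=2^{2p-\ell}\,\mathrm{Tr}\,Q$. The trace of $Q$ is positive and is a sum of an even number of signs, so it is at least 2. ∎

**Theorem 2.** *For $1\le m,k\le n/2$, the minimal two-qubit depth of an overlap algorithm satisfies*

$$\log\frac{n^2}{mk}-3<D_{\min}<\log\frac{n^2}{mk}+18. \tag{10}$$

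*Proof.* For the upper bound, take $N=\lceil n/2\rceil$ in Theorem 1. Then $\lceil n/N\rceil\le2$ and $\lceil\log(N/m)\rceil=\lceil\log(n/2m)\rceil<\log(n/m)$, and similarly for $k$.

For the lower bound, fix an integer $t$ with $0\le t\le D$ and mark the ancillas. Go through the first $t$ layers, including their one-qubit gates. Whenever a gate touches a marked qubit, mark the gate and its qubits. At most $m2^t$ qubits become marked.

The unmarked gates in these layers act only on data qubits, and they precede all marked gates on those qubits. We can therefore move them to the start of the circuit. Call their product $U$.

Pulling $O$ back through the last $D-t$ layers gives an operator on at most $k2^{D-t}$ qubits. Pulling it further through the marked gates adds at most $m2^t$ qubits. Its expectation in the initial ancilla state is then $USU^\dagger$. By Lemma 1,

$$m2^t+k2^{D-t}>n. \tag{11}$$

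Put $t_0=\lfloor\log(n/2m)\rfloor$ and $t=\min(t_0,D)$. Then $m2^t\le n/2$, so $k2^{D-t}>n/2\ge k$. It follows that $t<D$, hence $t=t_0$, and

$$D>t_0+\log(n/2k)>\log(n^2/mk)-3.$$

∎

### D. Minimal gate count

**Theorem 3.** *Consider overlap algorithms with arbitrary two-qubit gates and any number of ancillas.*

*(a) If one qubit is measured, then $g\ge4n$.*

*(b) If at most $2j+1$ qubits are measured, where $0\le j\le n-2$, then $g\ge4n-3j$.*

*(c) For any number of measured qubits, $g\ge n$.*

*Each bound is attained using CNOTs, one-qubit gates and at most one ancilla.*

The idea is that the circuit has two jobs: it must connect the data qubits, and it must discard information. For $k=1$, each job accounts for $2n$ units of cost. The next lemma says that one gate cannot advance both.

**Lemma 2.** *Given a factorization of cost $\Phi$ just before a two-qubit gate, there is a factorization of cost at most $\Phi+1$ just after it.*

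*Proof.* If the gate $U$ acts on outputs of two different blocks, merge them by taking all tensor products of their maps. This leaves $\sum_J\log\kappa_J$ unchanged. It lowers $\tau$ by at most one, since two tight blocks merge into a tight block. It does not lower $\tau$ if neither block is tight.

If $U$ retires no qubit, replace each map $E$ of the block by $UE$, using (F3). The cost has risen by at most one.

If $U$ retires a qubit $d$, replace each $E$ by the two maps $\langle0|_dUE$ and $\langle1|_dUE$. Their common kernel is the kernel of $E$. The list doubles and the output dimension halves, so tightness is unaffected and the cost rises by one.

This proves the lemma unless $U$ retires a qubit and also acts on two different blocks, at least one of which is tight. That case needs a different choice of maps, which is given in Appendix A. ∎

*Proof of Theorem 3.* All data qubits are live at the start, because $S$ acts nontrivially on each of them. Give each data qubit its own block, with the identity as its only map. Give each live ancilla a block with no input and the single map $|0\rangle$. By Eq. (1) this is a factorization, and its cost is $-2n$.

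One-qubit gates can be absorbed into the maps at no cost. By Lemma 2 there is a factorization at the end of the circuit, which we take to be normalized, with

$$g\ge2n+\sum_J\log\kappa_J-\tau. \tag{12}$$

Its outputs are the $k$ measured qubits. We establish three properties of its blocks.

*No pair is split between blocks.* Let $F_z=\sum_EE^\dagger|z\rangle\langle z|E$, where $E$ runs over the tensor products of listed maps. Each $F_z$ is a tensor product of positive operators on the blocks. Admissibility and normalization give

$$\tfrac12(\mathbb 1\pm S)=\sum_{z:\,\gamma_z=\pm1}F_z. \tag{13}$$

Both operators therefore stay positive under partial transposition of a block, as in the Peres criterion [13]. The partial transpose of $S$ thus has norm at most one. But its norm is $2^s$ if the block splits $s$ pairs, so $s=0$.

*A block with inputs has at least one output.* Otherwise every $F_z$, and hence $S$, would act trivially on those inputs.

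*A tight block with $p$ pairs has at least $p+1$ outputs.* Apply (F2) and sum over the lists of the other blocks. This shows that each $E_{J,i}^\dagger E_{J,i'}$ commutes with the swap $S_J$ of the block's pairs. Since $V_J$ is unitary, $V_JS_JV_J^\dagger$ commutes with every $\mathbb 1\otimes|i\rangle\langle i'|$. It is therefore supported on the outputs, and Lemma 1 applies.

The first property gives $\tau\le n$, so Eq. (12) proves (c). Now let $k\le2j+1$, with $j=0$ for part (a).

Suppose some block with inputs is not tight. Both sides of Eq. (2) are powers of two, so for this block they differ by a factor of at least two. Multiplying Eq. (2) over all blocks gives $\sum_J\log\kappa_J\ge2n+1-k$. Counting outputs gives $k\ge2\tau+1$, so $\tau\le j$. Then Eq. (12) yields

$$g\ge4n-(k-1)-\tau\ge4n-3j.$$

Suppose instead that all blocks with inputs are tight. Then $k\ge n+\tau\ge2$, so this case does not occur in (a). In (b), multiplying Eq. (2) gives $\sum_J\log\kappa_J\ge2n-k$. Using $n\ge j+2$,

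$$g\ge4n-k-\tau\ge5n-2k\ge5n-4j-2\ge4n-3j.$$

The ABA attains (a) and the BBA attains (c). For (b), run the BBA on $j$ pairs and the ABA on the others, and multiply the two outputs. ∎

### E. Discussion

Theorem 3 shows that the two-qubit gate counts found in Ref. [2] are optimal at every size. They cannot be lowered by adding ancillas or by changing the native two-qubit gate. In the range of part (b), two more measured qubits save exactly three gates.

The theorem also determines the exact quantum circuit size of a Boolean function.

**Corollary.** *Computing $\bigoplus_{i=1}^nx_iy_i$ with certainty into one measured qubit takes exactly $3n$ two-qubit gates, when one-qubit gates, ancillas and garbage are free.*

*Proof.* Applying $G_3$ to each pair, with one ancilla as the target, takes $3n$ gates. Conversely, any such circuit pulls $Z$ on its output qubit back to $(-1)^f$. Preceding it by the $n$ CNOTs of Step 1 gives an overlap algorithm with $k=1$, and Theorem 3(a) applies. ∎

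Reference [2] also counts one-qubit gates. For $k=1$ we have $O=\pm Z$, a single Pauli string, whereas $S$ is a combination of $4^n$ Pauli strings. A CNOT preserves the number of strings, a one-qubit gate at most triples it, and taking the ancilla expectation does not increase it. A circuit of CNOTs and one-qubit gates therefore has at least $(4+\log_34)n>5.26\,n$ gates in total. We have not closed the gap between this bound and $6n+2$.

## IV. Conclusions

With one ancilla and one measured qubit, computing state overlap requires $4n$ two-qubit gates and $2\log n-O(1)$ layers. A single family of circuits meets both bounds to leading order. Additional ancillas cannot lower the gate count, although each doubling of their number saves about one layer.

These results concern exact algorithms with bounded post-processing. The lower bounds also hold under restricted connectivity, while the construction assumes full connectivity. We have not tested it on hardware. It remains open whether logarithmic depth is possible with exactly $4n$ two-qubit gates, and how the bounds change when a small bias is allowed.

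## Appendix A: Completion of the proof of Lemma 2

Let $U$ act on an output $u$ of a tight block $A$ and an output $v$ of a different block $B$. Let $d$ be the qubit it retires and $r$ the qubit it leaves live. We regard $U$ as a map from $uv$ to $dr$, and we take the factorization to be normalized. Identity factors and the lists of the other blocks are suppressed.

### 1. Notation

For an operator $Q$ on $d$, define

$$T(Q)=(V_A\otimes V_B)^\dagger\,U^\dagger QU\,(V_A\otimes V_B). \tag{A1}$$

By (F3) and (F2), summed over the lists, $T(Q)$ commutes with $S$.

Let $P_1,P_2,P_3$ be the Pauli matrices, and set

$$T_i=T(P_i),\qquad a_i=V_A^\dagger P_i^{(u)}V_A,\qquad b_i=V_B^\dagger P_i^{(v)}V_B.$$

The $b_i$ are Hermitian with norm at most one. Since $V_A$ is unitary, the $a_i$ obey the Pauli relations, and for every operator $Q$ on $u$,

$$E_{A,i}\,V_A^\dagger QV_A=Q\,E_{A,i}. \tag{A2}$$

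Divide the data qubits into four sets, any of which may be empty:

* $A_0$, the pairs lying entirely among the inputs of $A$;
* $K$, the other inputs of $A$;
* $K'$, the partners of the qubits in $K$;
* $R$, all remaining pairs.

Then $S=S_0\otimes S_{KK'}\otimes S_R$. The $a_i$ act on $A_0K$, and the $b_i$ act on $K'R$. We identify the spaces of $K$ and $K'$ through the pairing.

**Lemma 3.** *Let $X$ on $A_0K$ and $Y$ on $K'R$ be nonzero, and suppose $X\otimes Y$ commutes with $S$. Then*

$$X=x\otimes h,\qquad Y=h\otimes y,\qquad S_0xS_0=\epsilon x,\qquad S_RyS_R=\epsilon y,$$

*with $\epsilon=\pm1$. If $x$ is invertible, then $\epsilon=1$.*

*Proof.* The operator $S(X\otimes Y)S$ is a product across the cut $A_0K'|KR$. The operator Schmidt rank of $X\otimes Y$ across this cut is the product of the Schmidt ranks of $X$ and $Y$. Both ranks are therefore one. Comparing the four tensor factors before and after conjugation gives the stated form. If $x$ were invertible with $\epsilon=-1$, then $S_0$ would be similar to $-S_0$, contradicting $\mathrm{Tr}\,S_0>0$. ∎

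### 2. Three sufficient conditions

Each of the following conditions yields a factorization after the gate with cost at most $\Phi+1$.

**Condition I.** *The operator $T(|\phi\rangle\langle\phi|)$ is invertible for some $\phi$.* This holds in particular if $\|T_i\|<1$ for some $i$.

Merge $A$ and $B$, with the list $\langle\phi|_dU(E_{A,i}\otimes E_{B,j})$. Its common kernel is trivial by assumption, and admissibility follows from (F3). Its length is $\kappa_A\kappa_B$, so the first term of the cost is unchanged. The block $B$ cannot have been tight, since the merged block would then violate Eq. (2). Hence $\tau$ falls by at most one.

**Condition II.** *In suitable orthonormal bases of $v$ and $d$, we have $\langle z|_dU=w_z\otimes\langle z|_v$ for $z=0,1$, where each $w_z$ is a unitary from $u$ to $r$.*

Here $T(|0\rangle\langle1|)=X\otimes Y$, where

$$X=V_A^\dagger w_0^\dagger w_1V_A,\qquad Y=V_B^\dagger|0\rangle\langle1|_vV_B,$$

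and $X$ is unitary. If $Y=0$, then $T(|+\rangle\langle+|)=\mathbb 1/2$ and Condition I holds.

Otherwise Lemma 3 gives $X=x\otimes h$ and $Y=h\otimes y$. We may take $x$ and $h$ unitary, and $x$ commutes with $S_0$. Let $h'$ be the copy of $h$ on $K'$. It acts only on inputs of $B$, because $Y$ does. The unitary $X\otimes h'=x\otimes h\otimes h$ commutes with $S$.

Keep the two blocks separate. Give $A$ the output $r$ in place of $u$, remove $v$ from the outputs of $B$, and use the lists

$$A:\ \ w_0E_{A,i};\qquad\qquad B:\ \ \langle0|_vE_{B,j},\quad\langle1|_vE_{B,j}\,h'^\dagger.$$

Products of the first kind equal $\langle0|_dU(E_{A,i}\otimes E_{B,j})$. By Eq. (A2), products of the second kind equal $\langle1|_dU(E_{A,i}\otimes E_{B,j})(X\otimes h')^\dagger$. Both are admissible by (F3) and (F1).

To check the common kernel for $B$, let $Q_z=V_B^\dagger|z\rangle\langle z|_vV_B=T(|z\rangle\langle z|)$. This operator commutes with $S$ and is trivial on $K$, so it is also trivial on $K'$. Hence $Q_0+h'Q_1h'^\dagger=\mathbb 1$, and the common kernel is trivial. One list has doubled and tightness is unchanged, so the cost rises by one.

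**Condition III.** *There are a real unit vector $\nu$ and a unitary $W$ on $\mathcal H_A$ such that $\nu\cdot a$ and $W$ commute with $S$ and anticommute with each other.*

Let $\chi$ be the $+1$ eigenvector of $\nu\cdot P$, and consider the maps $w_\phi=\langle\phi|_dU|\chi\rangle_u$ from $v$ to $r$.

Suppose some $w_\phi$ is invertible. Remove $u$ from the outputs of $A$, give $B$ the output $r$ in place of $v$, and use the lists

$$A:\ \ \langle\chi|_uE_{A,i},\quad\langle\chi|_uE_{A,i}W;\qquad\qquad B:\ \ w_\phi E_{B,j}.$$

Put $Q=(\mathbb 1+\nu\cdot a)/2$. By Eq. (A2), the products equal $\langle\phi|_dU(E_{A,i}\otimes E_{B,j})$ multiplied on the right by $Q$ or by $QW$. They are therefore admissible. The common kernels are trivial because $Q+W^\dagger QW=\mathbb 1$ and $w_\phi$ is invertible. Again the cost rises by one.

Suppose instead that every $w_\phi$ is singular. The two maps belonging to a basis of $d$ have trivial common kernel, so they have rank one and different kernels. Their sum is singular, so they have the same range, spanned by a unit vector $e$. Unitarity of $U$ then gives

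$$U=|e\rangle_r\langle\chi|_u\otimes f_0+|e^\perp\rangle_r\langle\chi^\perp|_u\otimes f_1,$$

where $f_0$ and $f_1$ are unitaries from $v$ to $d$. Take an orthonormal eigenbasis of $f_0^\dagger f_1$ for $v$, and its image under $f_0$ for $d$. In these bases Condition II holds.

### 3. Every gate satisfies one of the conditions

Up to one-qubit unitaries before and after it, every two-qubit unitary has the form $\exp\big(\frac i2\sum_l\theta_lP_l\otimes P_l\big)$ [14]. The three conditions do not depend on the choice of bases. We may therefore assume that $U$ has this form, with $u$ the first input and $d$ the first output.

Write $c_l=\cos\theta_l$ and $s_l=\sin\theta_l$. Expanding

$$U^\dagger(P_1\otimes\mathbb 1)U=(P_1\otimes\mathbb 1)(c_2+is_2P_2\otimes P_2)(c_3+is_3P_3\otimes P_3)$$

gives

$$T_1=c_2c_3\,a_1+s_2s_3\,b_1+c_2s_3\,a_2b_3-c_3s_2\,a_3b_2. \tag{A3}$$

The formulas for $T_2$ and $T_3$ follow by cyclic permutation. We distinguish cases by the number of vanishing $c_l$.

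#### Case 1: at least two vanish

Say $c_1=c_2=0$. The same expansion gives $U^\dagger P_3^{(d)}U=\pm P_3^{(v)}$, so Condition II holds.

#### Case 2: exactly one vanishes

Say $c_1=0$ and $c_2c_3\ne0$. Then $s_1=\pm1$ and

$$s_1T_2=s_3b_2+c_3a_3b_1,\qquad s_1T_3=s_2b_3-c_2a_2b_1. \tag{A4}$$

If $b_1=0$, then $\|T_2\|\le|s_3|<1$ and Condition I holds. Assume $b_1\ne0$.

Write $a_j=a_j^\circ+\mathbb 1\otimes h_j$, where $a_j^\circ$ has zero partial trace over $A_0$. Each $h_j$ is a traceless operator on $K$. Conjugation by $S$ commutes with the projection onto operators having zero partial trace over $A_0$. By Eq. (A4), both $a_2^\circ\otimes b_1$ and $a_3^\circ\otimes b_1$ therefore commute with $S$.

We first exclude $a_2^\circ=a_3^\circ=0$. In that event all three $a_j$ act on $K$ alone, since $a_1=-ia_2a_3$. Let $a_j'$ be their copies on $K'$, and let $\langle\cdot\rangle$ be the normalized trace. Invariance under $S$ gives $\langle T_2a_3a_1'\rangle=\langle T_2a_1a_3'\rangle$, which reads $c_3\langle b_1a_1'\rangle=0$. It also gives $\langle T_1a_1\rangle=\langle T_1a_1'\rangle$, which reads $c_2c_3=s_2s_3\langle b_1a_1'\rangle$. Together these contradict $c_2c_3\ne0$.

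Lemma 3 now gives

$$b_1=h\otimes y,\qquad a_j=x_j\otimes h+\mathbb 1\otimes h_j\quad(j=2,3),$$

where the $x_j$ are traceless and not both zero. Since $b_1$ is Hermitian, we may take $h$, and hence the $x_j$, Hermitian. We claim that $h_2=h_3=0$.

* Suppose $h$ is a scalar. Take the parts of $a_j^2=\mathbb 1$ and $a_2a_3+a_3a_2=0$ that are traceless on both $A_0$ and $K$. They give $x_j\otimes h_j=0$ and $x_2\otimes h_3+x_3\otimes h_2=0$. One $x_j$ is nonzero, so both $h_j$ vanish.
* Suppose $h$ has a nonzero traceless part $\tilde h$. In Eq. (A4), trace out $A_0$ and keep the part that is traceless on both $K$ and $K'$. This shows that $h_j\otimes\tilde h\otimes y$ commutes with $S$, so $h_j$ is a multiple of $\tilde h$. On any eigenvector of $h$, the operators $a_2$ and $a_3$ then restrict to anticommuting unitaries on $A_0$, which must be traceless. Since the $x_j$ are traceless, each $h_j$ annihilates that eigenvector.

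Thus $a_j=x_j\otimes h$ for $j=2,3$. After rescaling, $h^2=\mathbb 1$, and $x_2,x_3$ are anticommuting Hermitian unitaries. They commute with $S_0$ by the last part of Lemma 3. Condition III holds with $\nu\cdot a=a_1=-ix_2x_3\otimes\mathbb 1$ and $W=x_2\otimes\mathbb 1$.

#### Case 3: none vanishes

Define the diagonal matrices

$$C=\mathrm{diag}(c_1,c_2,c_3),\qquad\hat C=\mathrm{diag}(c_2c_3,\,c_3c_1,\,c_1c_2),$$

and define $\Sigma$ and $\hat\Sigma$ in the same way from the $s_l$. Then Eq. (A3) reads

$$(T_1,T_2,T_3)=\hat Ca+\hat\Sigma b+Ca\times\Sigma b.$$

For $\beta\in\mathbb R^3$, let $M(\beta)$ be the real matrix $\mu\mapsto\hat C\mu+C\mu\times\Sigma\beta$. It is invertible, because $C\mu\cdot M(\beta)\mu=(\det C)|\mu|^2$.

For a Hermitian operator $\xi$ on $K\cong K'$, put

$$a(\xi)=\mathrm{Tr}_K(\xi a),\qquad\beta(\xi)=\mathrm{Tr}_{K'R}(\xi b)/\dim R.$$

Thus $a(\xi)$ is a triple of operators on $A_0$, and $\beta(\xi)\in\mathbb R^3$. Evaluate $T_i=ST_iS$ against unit-trace Hermitian operators $\zeta$ on $K$ and $\xi$ on $K'$, and the maximally mixed state on $R$. This gives

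$$M(\beta(\xi))\,a(\zeta)+\hat\Sigma\beta(\xi)=M(\beta(\zeta))\,S_0a(\xi)S_0+\hat\Sigma\beta(\zeta). \tag{A5}$$

Taking $\zeta=\xi$ and using invertibility shows that $S_0a(\xi)S_0=a(\xi)$. Hence every $a_i$ commutes with $S_0\otimes\mathbb 1_K$, and $S_0$ can be dropped from Eq. (A5).

Let $\xi_0$ be maximally mixed, and put $a^0=a(\xi_0)$ and $M_0=M(\beta(\xi_0))$. For traceless Hermitian $\eta$, put $q(\eta)=\Sigma\beta(\eta)$. Substitute $\xi=\xi_0+\eta$ and $\zeta=\xi_0+\eta'$ in Eq. (A5). The linear and bilinear terms give

$$M_0\,a(\eta)=Ca^0\times q(\eta)+\hat\Sigma\beta(\eta), \tag{A6}$$

$$Ca(\eta')\times q(\eta)=Ca(\eta)\times q(\eta'). \tag{A7}$$

The scalar product of Eq. (A7) with $q(\eta)$ is

$$Ca(\eta)\cdot\big(q(\eta')\times q(\eta)\big)=0. \tag{A8}$$

We claim that some real $\nu\ne0$ satisfies $\nu\cdot a(\eta)=0$ for all traceless Hermitian $\eta$. If $q$ is not identically zero, it suffices to check those $\eta$ with $q(\eta)\ne0$, since they span the space. There are three possibilities for the range of $q$.

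* *Dimension three.* By Eq. (A8), $Ca(\eta)=\lambda(\eta)q(\eta)$ for some operator $\lambda(\eta)$, whenever $q(\eta)\ne0$. By Eq. (A7), $\lambda(\eta)+\lambda(\eta')=0$ whenever $q(\eta)$ and $q(\eta')$ are independent. Applying this to three independent vectors gives $\lambda=0$. Any $\nu$ will do.

* *Dimension two.* Let $e$ be a nonzero normal to the range. By Eq. (A8), $\nu=Ce$ works.

* *Dimension at most one.* If $\Sigma=0$, then Eq. (A6) gives $a(\eta)=0$. Otherwise choose a nonzero vector $e=\Sigma e'$ whose span contains the range of $q$, and set $\nu=M_0^{\mathsf T}e$. By Eq. (A6),
$$\nu\cdot a(\eta)=(\det\Sigma)\,\big(e'\cdot\beta(\eta)\big)\,\mathbb 1.$$
This vanishes if $\det\Sigma=0$. If $\det\Sigma\ne0$, then $\beta(\eta)=\mathrm{Tr}(\eta h)\,e'$ for some traceless Hermitian $h$, and it suffices to show that $h=0$. Suppose not. Equation (A6) gives $a=a^0\otimes\mathbb 1+a'\otimes h$ for a triple $a'$ with $\nu\cdot a'=(\det\Sigma)|e'|^2\,\mathbb 1$. On an eigenvector of $h$ with eigenvalue $\lambda\ne0$, the $a_i$ restrict to the anticommuting unitaries $a_i^0+\lambda a_i'$. These are traceless, and so are the $a_i^0$. Hence $\nu\cdot a'$ is traceless, a contradiction.

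This proves the claim. With $\nu$ normalized, it says that $\nu\cdot a=x\otimes\mathbb 1_K$. Here $x$ is a Hermitian unitary commuting with $S_0$, so $\nu\cdot a$ commutes with $S$.

Finally, take a unit vector $\mu\perp\nu$. The unitary $\mu\cdot a$ commutes with $S_0\otimes\mathbb 1_K$ and anticommutes with $x\otimes\mathbb 1_K$. Within each eigenspace of $S_0$, the $+1$ and $-1$ eigenspaces of $x$ therefore have equal dimension. Let $W$ be a unitary on $A_0$ that exchanges them. It commutes with $S$ and anticommutes with $\nu\cdot a$, so Condition III holds.

This completes the proof of Lemma 2. ∎

## References

[1] H. Buhrman, R. Cleve, J. Watrous and R. de Wolf, "Quantum fingerprinting," Phys. Rev. Lett. **87**, 167902 (2001).

[2] L. Cincio, Y. Subaşı, A. T. Sornborger and P. J. Coles, "Learning the quantum algorithm for state overlap," arXiv:1803.04114.

[3] J. C. Garcia-Escartin and P. Chamorro-Posada, "The SWAP test and the Hong-Ou-Mandel effect are equivalent," arXiv:1303.6814.

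[4] B. Rosgen, "Distinguishing short quantum computations," arXiv:0712.2595.

[5] G. H. Low, V. Kliuchnikov and L. Schaeffer, "Trading T gates for dirty qubits in state preparation and unitary synthesis," arXiv:1812.00954.

[6] P. Gokhale, S. Koretsky, S. Huang, S. Majumder, A. Drucker, K. R. Brown and F. T. Chong, "Quantum fan-out: circuit optimizations and technology modeling," arXiv:2007.04246.

[7] I. H. Kim and T. Laakkonen, "Any Clifford+T circuit can be controlled with constant T-depth overhead," arXiv:2512.24982.

[8] V. V. Shende and I. L. Markov, "On the CNOT-cost of TOFFOLI gates," arXiv:0803.2316.

[9] N. Yu, R. Duan and M. Ying, "Five two-qubit gates are necessary for implementing the Toffoli gate," Phys. Rev. A **88**, 010304(R) (2013).

[10] G. Song and A. Klappenecker, "The simplified Toffoli gate implementation by Margolus is optimal," arXiv:quant-ph/0312225.

[11] A. Barenco et al., "Elementary gates for quantum computation," Phys. Rev. A **52**, 3457 (1995).

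[12] D. Maslov, "On the advantages of using relative phase Toffolis with an application to multiple control Toffoli optimization," arXiv:1508.03273.

[13] A. Peres, "Separability criterion for density matrices," Phys. Rev. Lett. **77**, 1413 (1996).

[14] B. Kraus and J. I. Cirac, "Optimal creation of entanglement using a two-qubit gate," Phys. Rev. A **63**, 062309 (2001).
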